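\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\deerp}{\textit{DEERP}}
\newcommand{\edeerp}{\textit{EDEERP}}
\newcommand{\deecrp}{\textit{DEECRP}}
\newcommand{\edeerdeg}{\textit{EDEERdeg}}

\title[Definable Ramsey properties via one compactness lemma]{Definable Ramsey properties of first order theories via one compactness lemma}
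\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krupi\'nski, Lee and Moconja characterized four definable Ramsey-like properties of a first order theory by the dynamics of its space of global types. We give a short proof of their theorem. Both directions of all four equivalences come from one compactness lemma about matrices with few distinct rows. For Ramsey degrees, we view an element of the Ellis semigroup as a matrix whose distinct rows are the colors and whose distinct columns are the points of its image. The argument also gives an exact formula for the externally definable Ramsey degrees.
\end{abstract}

\maketitle

\section{Introduction}

Kechris, Pestov and Todor\v cevi\'c \cite{KPT} showed that extreme amenability of the automorphism group of a Fra\"iss\'e structure amounts to a Ramsey property of its age. Amenability of the group was later matched with a convex Ramsey property \cite{Mo}, and metrizability of its universal minimal flow with finiteness of Ramsey degrees \cite{Z}. A model-theoretic treatment of these results appears in \cite{KP}. Krupi\'nski, Lee and Moconja \cite{KLM} found a parallel correspondence for a complete first order theory $T$. There the colorings are required to be definable, or externally definable, in a monster model $\Mon$. The dynamics is that of $\Aut(\Mon)$ acting on the space $S_{\bar c}(\Mon)$ of global types extending the type of an enumeration $\bar c$ of $\Mon$. The purpose of this note is to give a short proof of their main theorem.

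Four properties are involved; the precise definitions are in Section \ref{section ramsey}. Color the elementary copies of a finite tuple $\bar a$ with finitely many colors, and let $\bar b$ be a finite tuple containing $\bar a$. The properties \deerp\ and \edeerp\ ask for a copy of $\bar b$ on which only one color occurs, for definable and for externally definable colorings respectively. The property sep.\ fin.\ \edeerdeg\ concerns externally definable colorings built from a fixed finite set of formulae, and asks for a copy of $\bar b$ with a bounded number of colors. The property \deecrp\ concerns definable colorings, and asks for a convex combination of copies of $\bar b$ on which the average color is almost constant.

Below, $\EL$ stands for the Ellis semigroup, $\Inv_{\bar c}(\Mon)$ for the set of invariant types in $S_{\bar c}(\Mon)$, and $S_{\bar c,\Delta}(\bar p)$ for the space of restrictions of types in $S_{\bar c}(\Mon)$ to $\Delta$-formulae whose parameters realize a member of $\bar p$.

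\begin{thm}[{\cite[Theorem 1]{KLM}}]\label{THM}
For a complete theory $T$ with monster model $\Mon$:
\begin{enumerate}[label=(\roman*)]
\item \deerp\ is equivalent to extreme amenability of $T$;
\item \edeerp\ is equivalent to the existence of $\eta\in\EL(S_{\bar c}(\Mon))$ whose image lies in $\Inv_{\bar c}(\Mon)$;
\item sep.\ fin.\ \edeerdeg\ holds iff, for all finite $\Delta$ and $\bar p$, some element of $\EL(S_{\bar c,\Delta}(\bar p))$ has finite image;
\item \deecrp\ is equivalent to amenability of $T$.
\end{enumerate}
\end{thm}

In \cite{KLM}, the four items are proved one at a time, with a separate argument for each direction. The longest is (iii). There $\eta$ is obtained from a net of automorphisms, and a supposed infinite image is pulled back along the net to contradict the bound on the number of colors. The same authors have recently extended (i)--(iii) to $0$-dimensional ambits \cite{KLM2}, which removes the bookkeeping of formulae and variables. Ramsey properties and Ramsey degrees are again the subject of separate results, whose proofs the authors describe as following the ideas of the original ones. For (iv), we know of no proof other than the one in \cite{KLM}.

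Our proof passes to the limit first and counts afterwards. To each $\eta\in\EL(S_{\bar c}(\Mon))$ attach a matrix with rows indexed by the copies $\bar a'$ of $\bar a$ and columns indexed by the types $r$. Its entry records which of the formulae $\varphi(\bar a',\bar y)$, $\varphi\in\Delta$, belong to $\eta(r)$. If $\eta$ is an automorphism, then finitely many columns form an externally definable coloring, and the rows are its colors. Having at most $l$ distinct rows can be tested on finite submatrices. So, by compactness, the Ramsey degree is the least number of distinct rows of such a matrix. The distinct columns, on the other hand, are the $\Delta$-types in the image of $\eta$. A matrix over a finite alphabet has finitely many distinct rows iff it has finitely many distinct columns, and this is (iii). Items (i) and (ii) are the case of a single row. So is (iv), with measures in place of $\eta$.

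Section \ref{section prelim} fixes the notation and proves the compactness lemma (Lemma \ref{lemma matrices}). Section \ref{section ramsey} translates colorings into matrices and deduces Theorem \ref{THM}, together with the formula for the degrees (Corollary \ref{corollary bounds}). No result of \cite{KLM} or \cite{KLM2} is used.

The ingredients have precedents. The device of coloring the group rather than the tuples is taken from \cite{KLM2}. For one row, Lemma \ref{lemma matrices} is essentially the finite intersection argument which relates fixed points to Pestov's finite oscillation stability; see Nguyen Van Th\'e \cite[Section 2]{The}. Limits of translates of a coloring are a familiar tool for Ramsey degrees \cite{MP,Z}. The comparison of rows with columns is implicit, for finite approximations, in the proof of \cite[Theorem 3.20]{KLM}, and the use of atoms in (iv) comes from \cite[Theorem 3.28]{KLM}. A variant of (ii) for ultrahomogeneous structures is due to Meir and Sullivan \cite{MS}. What we add is the reduction of the whole theorem to a single lemma.

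\section{Preliminaries and basic observations}\label{section prelim}

Apart from Lemma \ref{lemma matrices}, this section consists of notation and standard remarks, whose short proofs we include.

\subsection{Model theory}

Fix a complete $L$-theory $T$ and a monster model $\Mon$. All notions refer to this $\Mon$, and we only use that it is $\aleph_0$-saturated and strongly $\aleph_0$-homogeneous. Put $G:=\Aut(\Mon)$. For a finite tuple $\bar a$ and a set or tuple $B$, let $\binom{B}{\bar a}$ be the set of tuples with entries in $B$ which realize $\tp(\bar a)$. Thus $\binom{\Mon}{\bar a}=G\bar a$. We write $S_{\bar d}(\Mon)$ for the space of complete types over $\Mon$ extending $\tp(\bar d)$.

Let $\bar c$ enumerate $\Mon$, and let $\bar y$ be the corresponding variables. Put
\[X:=S_{\bar c}(\Mon),\qquad r_0:=\tp(\bar c/\Mon),\]
and let $\cB$ be the algebra of clopen subsets of $X$. The group $G$ acts on $X$, with $g[\varphi(\bar a,\bar y)]=[\varphi(g\bar a,\bar y)]$, and $\Inv_{\bar c}(\Mon)$ is the set of fixed points. For a finite tuple $\bar d$, let $\bar y_{\bar d}$ be the tuple of variables corresponding to the entries of $\bar d$. For $r\in X$ put
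\[r|\bar d:=\{\psi(\bar z)\in L(\Mon)\mid \psi(\bar y_{\bar d})\in r\}\in S_{\bar d}(\Mon).\]

\begin{remark}\label{remark density}
The orbit $Gr_0$ is dense in $X$, and $r\mapsto r|\bar d$ is a continuous equivariant map of $X$ onto $S_{\bar d}(\Mon)$.
\end{remark}

\begin{proof}
If $\psi(\bar z)\in L(\Mon)$ is consistent with $\tp(\bar d)$, then by saturation and homogeneity $\models\psi(g\bar d)$ for some $g\in G$, that is, $gr_0\in[\psi(\bar y_{\bar d})]$. Every non-empty clopen set has this form, so $Gr_0$ is dense. The same observation shows that the image of $r\mapsto r|\bar d$ is dense, and this image is closed.
\end{proof}

\subsection{Flows of types}

If $G$ acts by homeomorphisms on a compact Hausdorff space $Y$, the {\em Ellis semigroup} $\EL(Y)$ is the closure in $Y^Y$ of the set of maps $y\mapsto gy$, $g\in G$. We denote such a map by $g$ as well.

Let $\Delta$ be a finite set of $L$-formulae $\varphi(\bar x,\bar y)$ with $\bar x$ finite, and let $\bar p\subseteq S_{\bar x}(\emptyset)$ be finite. Restrict each type in $X$ to the formulae $\varphi(\bar a,\bar y)$ and $\neg\varphi(\bar a,\bar y)$, where $\varphi\in\Delta$ and $\bar a$ realizes a member of $\bar p$. These restrictions, with the Stone topology, form the flow $S_{\bar c,\Delta}(\bar p)$.

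Choose one realization $\bar a$ of each member of $\bar p$, and let $\cU$ be the finite family of the resulting clopen sets $[\varphi(\bar a,\bar y)]$. Two points of $X$ have the same restriction iff they lie in the same sets $hU$, for $h\in G$ and $U\in\cU$. We therefore write $X_{\cU}$ for $S_{\bar c,\Delta}(\bar p)$, and $\pi_{\cU}\colon X\to X_{\cU}$ for the restriction map. Every finite $\cU\subseteq\cB$ arises in this way: collect all the parameters into one tuple $\bar a$ and take $\bar p=\{\tp(\bar a)\}$.

\begin{remark}\label{remark images}
The images of the elements of $\EL(X_{\cU})$ are exactly the sets $\pi_{\cU}[\Im(\eta)]$ for $\eta\in\EL(X)$.
\end{remark}

\begin{proof}
By compactness, $\{\pi_{\cU}\circ\eta\mid\eta\in\EL(X)\}$ and $\{\theta\circ\pi_{\cU}\mid\theta\in\EL(X_{\cU})\}$ both equal the pointwise closure of the set of maps $\pi_{\cU}\circ g=g\circ\pi_{\cU}$. It remains to note that $\pi_{\cU}$ is onto.
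\end{proof}

\subsection{Amenable theories}

A {\em measure} on a space of types is a finitely additive probability measure on its clopen sets; this is the same as a regular Borel probability measure. A type $r$ is identified with the $\{0,1\}$-valued measure $\delta_r$. Following \cite{HKP}, $T$ is {\em [extremely] amenable} if for every finite $\bar d$ there is an invariant measure [type] on $S_{\bar d}(\Mon)$. The next reformulation is also from \cite{HKP}.

\begin{remark}\label{remark amenability}
$T$ is [extremely] amenable iff there is an invariant measure [type] on $X$.
\end{remark}

\begin{proof}
For ($\Leftarrow$), push forward along $r\mapsto r|\bar d$. For ($\Rightarrow$), Remark \ref{remark density} presents $\cB$ as the directed union of the clopen algebras of the spaces $S_{\bar d}(\Mon)$. Given invariant measures $\mu_{\bar d}$ on them, put $\mu(U):=\lim_{\bar d}\mu_{\bar d}(U)$, along an ultrafilter containing all the sets $\{\bar d\mid\bar d\supseteq\bar d_0\}$. This is an invariant measure, and it is $\{0,1\}$-valued if all the $\mu_{\bar d}$ are.
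\end{proof}

\subsection{Matrices with few rows}

Here the index sets $I$ and $J$ are arbitrary.

\begin{lemma}\label{lemma matrices}
Let $Z$ be a compact space. For $\zeta\in Z$, let $M_\zeta$ be an $I\times J$ matrix whose entries lie in $[0,1]$ and depend continuously on $\zeta$. Suppose that $D\subseteq Z$ satisfies:
\begin{enumerate}
\item[$(*)$] for all $\zeta\in Z$ and all finite $I_0\subseteq I$, $J_0\subseteq J$, there is $\zeta'\in D$ such that $M_{\zeta'}$ agrees with $M_\zeta$ on $I_0\times J_0$.
\end{enumerate}
Then the following are equivalent for $1\leqslant l<\omega$.
\begin{enumerate}[label=(\arabic*)]
\item For some $\zeta\in Z$, the matrix $M_\zeta$ has at most $l$ distinct rows.
\item For all finite $I_0,J_0$ there is $\zeta\in D$ such that the $I_0\times J_0$ submatrix of $M_\zeta$ has at most $l$ distinct rows.
\item For all finite $I_0,J_0$ and all $\epsilon>0$ there is $\zeta\in D$ such that, among any $l+1$ rows of the $I_0\times J_0$ submatrix of $M_\zeta$, some two differ by at most $\epsilon$ in every entry.
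\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2) follows from $(*)$, and (2)$\Rightarrow$(3) is clear. Assume (3). The set of $\zeta\in Z$ satisfying the condition in (3) for given $I_0,J_0,\epsilon$ is closed and non-empty. It decreases as $I_0,J_0$ grow and $\epsilon$ shrinks. So one $\zeta$ satisfies all these conditions. Then $M_\zeta$ cannot have $l+1$ distinct rows, since some finite $J_0$ and some $\epsilon>0$ would tell them apart.
\end{proof}

\section{Definable colorings and their dynamics}\label{section ramsey}

The definitions of colorings and of Ramsey properties in this section are those of \cite{KLM}.

\begin{definition}\label{definition colorings}
Let $\bar a$ be a finite tuple and $\chi\colon\binom{\Mon}{\bar a}\to 2^n$ a coloring.
\begin{enumerate}[label=(\alph*)]
\item $\chi$ is {\em externally definable} if there are $L$-formulae $\varphi_i(\bar x,\bar z)$ and types $s_i\in S_{\bar z}(\Mon)$, $i<n$, such that $\chi(\bar a')(i)=1$ iff $\varphi_i(\bar a',\bar z)\in s_i$.
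\item $\chi$ is {\em definable} if the $s_i$ can be chosen to be realized in $\Mon$, that is, if each coordinate of $\chi$ is given by a formula with parameters.
\item $\chi$ is a {\em $(\Delta,q)$-coloring}, for a set of formulae $\Delta$ and $q\in S_{\bar z}(\emptyset)$, if the $\varphi_i$ can be chosen in $\Delta$ and the $s_i$ can be chosen to extend $q$.
\item The {\em degree} of $\chi$ is the least $l$ such that for every finite $\bar b\supseteq\bar a$ there is $\bar b'\in\binom{\Mon}{\bar b}$ with $\#\chi[\binom{\bar b'}{\bar a}]\leqslant l$.
\end{enumerate}
\end{definition}

The set $\Delta$ will always be finite. We may assume that $\bar z$ is finite too: only finitely many variables occur in the formulae, and every global extension of the restriction of $q$ to these variables is the restriction of a global extension of $q$.

To treat all tuples $\bar a$ at once, replace $\chi$ by its {\em lift} $h\mapsto\chi(h\bar a)$, which is a coloring of $G$. The {\em degree} of a finite coloring $f$ of $G$ is the least $l$ such that for every finite $F\subseteq G$ there is $g\in G$ with $\#f[gF]\leqslant l$.

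\begin{remark}\label{remark lifts}
Each set $\binom{\bar b}{\bar a}$, for finite $\bar b\supseteq\bar a$, equals $F\bar a$ for some finite $F\subseteq G$. Conversely, each such $F\bar a$ is contained in some $\binom{\bar b}{\bar a}$. The copies of $\bar b$ are the tuples $g\bar b$, and $\binom{g\bar b}{\bar a}=g\binom{\bar b}{\bar a}$. Hence a coloring and its lift have the same degree.\qed
\end{remark}

Write $\one_U$ for the indicator function of $U$. For a finite $J\subseteq\cB\times X$ define
\[f_J\colon G\to 2^J,\qquad f_J(h)(U,r):=\one_{hU}(r).\]
In the next lemma we disregard the order and the repetitions of coordinates of a coloring, which affect none of the Ramsey properties.

\begin{lemma}\label{lemma dictionary}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The lifts of externally definable colorings are exactly the $f_J$. The lifts of definable colorings are exactly the $f_J$ with $J\subseteq\cB\times\{r_0\}$.
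\item For all $\bar a,\Delta,q$ there is a finite $\cU\subseteq\cB$ such that the lifts of the $(\Delta,q)$-colorings of $\binom{\Mon}{\bar a}$ are exactly the $f_J$ with $J\subseteq\cU\times X$. Every finite $\cU\subseteq\cB$ occurs in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U=[\varphi(\bar a,\bar y_{\bar d})]$ we have
\[r\in hU\iff\varphi(h\bar a,\bar z)\in r|\bar d.\]
As $r$ ranges over $X$, the type $r|\bar d$ ranges over $S_{\bar d}(\Mon)$ by Remark \ref{remark density}, and $r_0|\bar d=\tp(\bar d/\Mon)$. So in (ii) we can take $\bar d\models q$ and $\cU:=\{[\varphi(\bar a,\bar y_{\bar d})]\mid\varphi\in\Delta\}$. Any finite $\cU$ has this form: choose formulae defining its members, and let $\bar a$ list their parameters and $\bar y_{\bar d}$ their variables. This also shows that each $f_J$ is a lift of the kind claimed in (i). For the converse in (i), apply the displayed equivalence to each coordinate $i$ separately. Choose $\bar d$ to realize the restriction of $s_i$ to $\emptyset$ or, in the definable case, $s_i$ itself.
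\end{proof}

For an arbitrary $J\subseteq\cB\times X$, let $\deg(J)$ be the supremum of the degrees of the $f_{J_0}$, over finite $J_0\subseteq J$. For $\eta\in\EL(X)$, let $M^J_\eta$ be the $G\times J$ matrix
\[M^J_\eta(h,(U,r)):=\one_{hU}(\eta(r)).\]
All infinite quantities are counted as $\infty$.

\begin{proposition}\label{proposition degree}
$\deg(J)$ is the least number of distinct rows of $M^J_\eta$, as $\eta$ ranges over $\EL(X)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lemma matrices} with $Z:=\EL(X)$ and $D:=G$. The entries are $\{0,1\}$-valued and continuous in $\eta$, so $(*)$ holds because $G$ is dense. Row $h$ of $M^J_{g^{-1}}$, restricted to $J_0$, is $f_{J_0}(gh)$. So condition (2) of the lemma says that $\deg(J)\leqslant l$, and we conclude by (1)$\Leftrightarrow$(2).
\end{proof}

\subsection{One color}

\begin{definition}
$T$ has \deerp\ [resp.\ \edeerp], the {\em [externally] definable elementary embedding Ramsey property}, if every [externally] definable coloring has degree $1$.
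\end{definition}

\begin{proof}[Proof of Theorem \ref{THM}(i) and (ii)]
By Remark \ref{remark lifts} and Lemma \ref{lemma dictionary}(i), each property says that $\deg(\cB\times S)=1$, where $S=\{r_0\}$ for \deerp\ and $S=X$ for \edeerp. A point of $X$ is invariant iff, for every $U\in\cB$, it lies in all the translates of $U$ or in none. So all rows of $M^{\cB\times S}_\eta$ are equal iff $\eta[S]\subseteq\Inv_{\bar c}(\Mon)$. By Proposition \ref{proposition degree},
\[\deg(\cB\times S)=1\iff\eta[S]\subseteq\Inv_{\bar c}(\Mon)\text{ for some }\eta\in\EL(X).\]
For $S=X$ this is (ii). The set $\{\eta(r_0)\mid\eta\in\EL(X)\}$ is closed and contains $Gr_0$, so it equals $X$. Thus, for $S=\{r_0\}$, the right hand side says that $\Inv_{\bar c}(\Mon)\neq\emptyset$. This gives (i) by Remark \ref{remark amenability}.
\end{proof}

\subsection{Separately finite Ramsey degrees}

\begin{definition}
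The {\em externally definable elementary embedding Ramsey degree} of $\bar a$ with respect to $(\Delta,q)$ is the supremum of the degrees of the $(\Delta,q)$-colorings of $\binom{\Mon}{\bar a}$. The theory $T$ has {\em sep.\ fin.}\ \edeerdeg\ if this number is finite for every finite $\bar a$, every finite $\Delta$, and every $q$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{THM}(iii)]
By Remark \ref{remark lifts} and Lemma \ref{lemma dictionary}(ii), the degrees just defined are exactly the numbers $\deg(\cU\times X)$ for finite $\cU\subseteq\cB$. The flows $S_{\bar c,\Delta}(\bar p)$ are exactly the $X_{\cU}$. So fix $\cU$, with $k$ elements. We show that $\deg(\cU\times X)$ is finite iff some element of $\EL(X_{\cU})$ has finite image.

Regard $M^{\cU\times X}_\eta$ as a $G\times X$ matrix with entries in $2^{\cU}$; this does not change the number $l$ of distinct rows. Column $r$ records which of the sets $hU$ contain $\eta(r)$. So the number $t$ of distinct columns is $\#\pi_{\cU}[\Im(\eta)]$. A column is determined by its entries in $l$ representative rows, and a row by its entries in $t$ representative columns. Hence
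\begin{equation}\tag{$\dagger$}\label{equation bounds}
t\leqslant 2^{kl}\qquad\text{and}\qquad l\leqslant 2^{kt}.
\end{equation}
Thus $l$ is finite iff $t$ is. Proposition \ref{proposition degree} and Remark \ref{remark images} finish the proof.
\end{proof}

The proof also computes the degrees, and it recovers the bounds of \cite[Corollary 3.21]{KLM}.

\begin{corollary}\label{corollary bounds}
Let $\cU\subseteq\cB$ have $k$ elements. Then
\[\deg(\cU\times X)=\min_{\eta\in\EL(X)}\#\bigl\{(\eta^{-1}[hU])_{U\in\cU}\bigm| h\in G\bigr\}.\]
If $l$ is this degree and $t$ is the least size of the image of an element of $\EL(X_{\cU})$, then $t\leqslant 2^{kl}$ and $l\leqslant 2^{kt}$.
\end{corollary}

\begin{proof}
Row $h$ of $M^{\cU\times X}_\eta$ consists of the indicator functions of the sets $\eta^{-1}[hU]$, so the formula is Proposition \ref{proposition degree}. For the bounds, apply (\ref{equation bounds}) to an $\eta$ with the fewest distinct rows, and then to one with the fewest distinct columns.
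\end{proof}

\subsection{Convex combinations of colors}

\begin{definition}
$T$ has \deecrp, the {\em definable elementary embedding convex Ramsey property}, if the following holds. Given $\epsilon>0$, finite tuples $\bar a\subseteq\bar b$, and a definable coloring $\chi\colon\binom{\Mon}{\bar a}\to 2^n$, there are finitely many $g_j\in G$ and weights $\lambda_j\geqslant 0$ with sum $1$ such that
\[\Bigl|\sum_j\lambda_j\chi(g_j\bar a')(i)-\sum_j\lambda_j\chi(g_j\bar a'')(i)\Bigr|\leqslant\epsilon\]
for all $\bar a',\bar a''\in\binom{\bar b}{\bar a}$ and $i<n$. If this holds with $\epsilon=0$, then $T$ has {\em strong} \deecrp.
\end{definition}

As in \cite{KLM}, we show that both versions are equivalent to amenability.

\begin{proof}[Proof of Theorem \ref{THM}(iv)]
Let $Z$ be the space of measures on $X$, a closed subset of $[0,1]^{\cB}$. For $\mu\in Z$, let $M_\mu$ be the $G\times\cB$ matrix with entries $\mu(hU)$. Let $D$ consist of the finite convex combinations $\sum_j\lambda_j\delta_{g_j^{-1}r_0}$.

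To check $(*)$, take $\mu\in Z$ and finitely many clopen sets. In each atom $A$ of the Boolean algebra they generate, choose a point $r_A\in Gr_0$, using Remark \ref{remark density}. Then $\sum_A\mu(A)\delta_{r_A}$ belongs to $D$ and agrees with $\mu$ on the given sets.

Apply Lemma \ref{lemma matrices} with $l=1$. Condition (1) says that some $\mu$ is invariant, which is amenability of $T$ by Remark \ref{remark amenability}. For $\mu=\sum_j\lambda_j\delta_{g_j^{-1}r_0}$ we have
\[M_\mu(h,U)=\sum_j\lambda_j\one_{g_jhU}(r_0).\]
By Lemma \ref{lemma dictionary}(i), these entries, for finitely many $U$, are exactly the averages $\sum_j\lambda_j\chi(g_jh\bar a)(i)$ of definable colorings $\chi$. By Remark \ref{remark lifts}, it makes no difference whether we require a bound on all the sets $\binom{\bar b}{\bar a}$ or on all the sets $F\bar a$ with $F\subseteq G$ finite. So condition (2) is strong \deecrp, and condition (3) is \deecrp.
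\end{proof}

\end{document}
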